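# Probing a Moving Threshold: The Optimal Competitive Ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender on a network picks a transmission rate in each period and learns only whether that rate exceeded the available bandwidth, in which case the period is wasted. Karp, Koutsoupias, Papadimitriou and Shenker (2000) asked what share of the total bandwidth the sender can guarantee if bandwidth is chosen adversarially but grows by a factor of at most $\mu$ per period. The optimal deterministic and randomized competitive ratios have been known only up to constant factors. We determine both for every $\mu>1$. The deterministic ratio is $(\sqrt{\mu}+\sqrt{\mu-1})^2$. The randomized ratio is the root $r>1$ of $r-\ln r=1+\ln\mu$, and it is attained by a policy that randomizes once, before the first period. Neither ratio improves if the sender is told the bandwidth after each period. We also give the exact ratios when overshooting carries a penalty, and we close, asymptotically, the gap left by Karp et al. for bandwidth that changes additively.

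## 1. Introduction and Literature Review

Many operating decisions are made against a limit that cannot be seen and does not stay still. An Internet host does not know the bandwidth available to it, and a seller does not know what the next customer will pay. Asking for too little gives up part of the payoff, asking for too much gives up all of it, and the only feedback is whether the request went through. Each decision therefore also serves as the measurement on which later decisions rest.

Karp et al. (2000) formalized this problem in order to evaluate congestion control rules. In their dynamic model, an adversary moves a hidden threshold. A policy is judged by its competitive ratio: the worst-case ratio between the sum of the thresholds and the policy's own payoff. When the threshold can grow by a factor of $\mu$ per period, they gave a deterministic policy with ratio $(\sqrt\mu+\sqrt{\mu-1})^2\approx4\mu-2$ and proved a lower bound of $\mu$. They left the randomized case open. Arora and Brinkman (2004) then found a randomized policy with ratio $O(\log\mu)$. This is optimal up to a constant factor, because Karp et al.'s result for thresholds in a fixed range gives a lower bound of $1+\ln\mu$. For thresholds that move by at most $\alpha$ per period and never fall below $\beta$, Karp et al. placed the deterministic ratio between $a+1$ and $a+4$, where $a=\alpha/\beta$. To our knowledge, none of these three gaps has since been narrowed.

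We close the first two gaps exactly and the third asymptotically.

| Setting | Previous bounds | This paper |
|---|---|---|
| Multiplicative, deterministic | between $\mu$ and $(\sqrt\mu+\sqrt{\mu-1})^2$ | exactly $(\sqrt\mu+\sqrt{\mu-1})^2$ |
| Multiplicative, randomized | $\Theta(\log\mu)$ | exactly the root $r>1$ of $r-\ln r=1+\ln\mu$ |
| Additive, deterministic | between $a+1$ and $a+4$ | between $a+2$ and $a+2+34/a$, for $a\ge6$ |

The policy in the first row and its upper bound are due to Karp et al.; our contribution there is the matching lower bound. In the second row, both bounds are new. We find that the same update rule, with a different back-off factor and a random starting point, is optimal among all randomized policies. We also solve the model in which overshooting is costly, and we study thresholds whose declines are bounded.

The problem also belongs to the literature on posted prices with binary feedback. Kleinberg and Leighton (2003) show that learning a fixed valuation costs $\Theta(\log\log T)$ over $T$ periods. Paes Leme et al. (2021) let a valuation in $[0,1]$ move by at most $\epsilon$ per period and show that the average loss is of order $\sqrt\epsilon$, up to logarithmic factors. Feng and Rezaeimoghadam (2026) obtain analogous bounds under a total variation budget and with contexts. These papers determine orders of magnitude for bounded valuations, whereas we seek exact ratios for thresholds of unbounded scale. Our treatment of slow drift in Section 5.2 borrows two ideas from Paes Leme et al.: pricing along the lowest feasible path, and testing a policy against paths that either rise or fall at full speed.

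Two further tools come from competitive analysis. Randomly shifted geometric sequences are standard in online search and bidding (Kao et al. 1996, Chrobak et al. 2008), where the target is fixed. We show that such a sequence can follow a moving target without the feedback biasing its shift. Our randomized lower bound applies the principle of Yao (1977) to the equal-revenue distribution, which also underlies the fixed-range bound. We place that distribution on the threshold's growth factor and not on its level.

Section 2 sets up the model. Sections 3 and 4 solve it for deterministic and randomized policies. Section 5 treats bounded declines and the value of information, Section 6 treats additive changes, and Section 7 concludes. All proofs appear in the Appendix.

## 2. Modeling Approach

In each period $t=1,2,\ldots$, a decision-maker chooses a *probe* $x_t\ge0$ against a hidden threshold $u_t\ge0$. The probe *succeeds* if $x_t\le u_t$ and *fails* otherwise. The payoff is

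$$
g_t=\begin{cases}x_t,&x_t\le u_t,\\-c\,x_t,&x_t>u_t,\end{cases}
$$

where $c\ge0$ is a penalty rate. The decision-maker observes only success or failure. She knows the initial threshold $u_0>0$ and the parameters of the following restriction.

**Assumption 1.** *For some $\mu>1$ and $\nu\in[1,\infty]$, the thresholds satisfy $u_{t-1}/\nu\le u_t\le\mu u_{t-1}$ for all $t\ge1$.*

The model of Karp et al. has $c=0$ and $\nu=\infty$, so that declines are unrestricted. We keep $\nu=\infty$ until Section 5.

Let $\mathrm{OPT}=\sum_{t=1}^Tu_t$ and $\mathrm{ALG}=\sum_{t=1}^Tg_t$. A policy is *$r$-competitive* if there is a constant $C$ such that

$$
\mathrm{OPT}\le r\,\mathbb E[\mathrm{ALG}]+C \tag{1}
$$

for every $T$ and every admissible sequence of thresholds. The constant may depend on $u_0$ and on the model's parameters. The sequence is fixed in advance, that is, the adversary is oblivious in the sense of Ben-David et al. (1994). We write $R^{\rm det}$ and $R^{\rm rand}$ for the infimum of the achievable $r$ over deterministic and randomized policies. The *deficit* of a block of periods is the sum of $u_t-rg_t$ over the block.

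A *full-information* policy is told $u_t$ at the end of period $t$. The corresponding optimal ratios are $R^{\rm det}_{\rm full}\le R^{\rm det}$ and $R^{\rm rand}_{\rm full}\le R^{\rm rand}$.

The penalty enters our results through

$$
\kappa=1-c(\mu-1),
$$

which equals $1$ in the model of Karp et al.

## 3. Deterministic Probing: Model and Results

### 3.1. Structure of the Optimal Policy

For $\lambda\in(0,1)$, consider the multiplicative-increase, multiplicative-decrease (MIMD) rule

$$
x_{t+1}=\begin{cases}\mu x_t&\text{after a success},\\ \lambda x_t&\text{after a failure}.\end{cases} \tag{2}
$$

Put $\Lambda=\mu/\lambda$. Let $S$ be the sum of the successful probes in periods $1,\ldots,T$, and let $F$ be the sum of the failed ones.

**Lemma 1.** *Suppose $x_1\ge\lambda u_0$. Under rule (2), $u_t\le\Lambda x_t$ for all $t$, with strict inequality if $x_1>\lambda u_0$. Moreover,*

$$
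F\le\frac{(\mu-1)S+x_1}{1-\lambda},\qquad \mathrm{ALG}\ge\frac{(\kappa-\lambda)S-cx_1}{1-\lambda}. \tag{3}
$$

The first statement says that the threshold never escapes far above the probe. The second says that failures are paid for by earlier successes, since only a success can raise the probe.

For $\kappa>0$, define

$$
r_D=\Big(\sqrt\mu-\sqrt{(1+c)(\mu-1)}\Big)^{-2},
$$

and set $r_D=\infty$ for $\kappa\le0$. When $c=0$, we have $r_D=(\sqrt\mu+\sqrt{\mu-1})^2$.

**Theorem 1 (Optimal deterministic policy).** *Let $\nu=\infty$. Then $R^{\rm det}=R^{\rm det}_{\rm full}=r_D$. When $\kappa>0$, this ratio is attained by rule (2) with $\lambda=\sqrt{\mu/r_D}$ and $x_1=\lambda u_0$.*

The lower bound comes from the adversary's dynamic program. Suppose that a unit of current threshold is worth $w$ units of future deficit to the adversary. Against a low probe, he raises the threshold by the full factor $\mu$. Against a high probe, he forces a failure while keeping the threshold as high as he safely can. When $r<r_D$, one of these replies increases $w$ by a fixed amount, whatever the value of $w$. The deficit then grows without bound as the horizon lengthens.

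### 3.2. Implications

For $c=0$, Theorem 1 shows that the policy of Karp et al. is optimal for every $\mu$. No gain is possible from remembering more than the last probe and its outcome.

With a penalty, a finite ratio exists exactly when $\mu-1<1/c$. For example, a lender who earns a margin $m$ on a repaid loan and loses the principal on a default has $c=1/m$. Such a lender can guarantee a fixed share of the clairvoyant profit only if her borrowers' capacity to repay grows at a rate below $m$.

## 4. Randomized Probing

### 4.1. A Single Draw: The Idea

The two possible successors of a probe under rule (2) differ by the factor $\Lambda$. Hence, whatever the feedback, $x_t$ lies on the grid

$$
\mathcal G_t=\{\lambda^{t-1}x_1\Lambda^k:k\in\mathbb Z\}.
$$

The feedback selects a point of the grid, but it has no effect on the grid itself. If we shift the grid at random before period 1, its position relative to the threshold stays uniformly distributed in every later period.

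This suggests an intermediate benchmark: the largest grid point that does not exceed the threshold. In expectation, this benchmark collects a fixed fraction of $\mathrm{OPT}$. By Lemma 1, the policy matches it whenever the probe succeeds. When the probe fails, the benchmark collects at most $x_t/\Lambda$, and (3) controls the total of these amounts.

The best choice of $\lambda$ is determined by the function

$$
\varphi(\ell)=\ell\,\big(1+\ln(\mu/\ell)\big).
$$

**Lemma 2.** *The function $\varphi$ is strictly increasing on $(0,\mu)$. If $\kappa>0$, there is a unique $\ell^*\in(0,\kappa)$ with $\varphi(\ell^*)=\kappa$.*

Define $r_R=1/\ell^*$ for $\kappa>0$, and set $r_R=\infty$ otherwise. Equivalently, $r_R$ is the root above $1/\kappa$ of

$$
\kappa r=1+\ln(\mu r). \tag{4}
$$

### 4.2. Optimal Randomized Policy

**Theorem 2 (Optimal randomized policy).** *Let $\nu=\infty$. Then $R^{\rm rand}=R^{\rm rand}_{\rm full}=r_R$. When $\kappa>0$, this ratio is attained by rule (2) with $\lambda=1/r_R$ and $x_1=\lambda u_0\Lambda^U$, where $U$ is uniform on $(0,1)$. In particular, for $c=0$ the optimal ratio is the root $r>1$ of $r-\ln r=1+\ln\mu$.*

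In the matching lower bound, the growth factors $u_t/u_{t-1}$ are independent draws from a distribution on $[\ell^*,\mu]$ that makes all probes in the corresponding range equally profitable. Equation (4) says exactly that these factors have mean one. The threshold is then a martingale, and no policy earns more than $\ell^*u_0$ per period in expectation.

### 4.3. Implications

The table compares the two optimal ratios for $c=0$.

| $\mu$ | 1.01 | 1.1 | 2 | 10 | 100 |
|---|---|---|---|---|---|
| $r_D$ | 1.22 | 1.86 | 5.83 | 37.97 | 398.00 |
| $r_R$ | 1.15 | 1.50 | 2.68 | 4.89 | 7.64 |

As $\mu\to\infty$, we have $r_R=\ln\mu+\ln\ln\mu+1+o(1)$. Thus the fixed-range lower bound has the right leading term but misses an unbounded second term. As $\epsilon=\ln\mu\to0$, we have $r_D=1+2\sqrt\epsilon+O(\epsilon)$ and $r_R=1+\sqrt{2\epsilon}+O(\epsilon)$.

The entire benefit of randomization is obtained from the initial draw. Randomization does not, however, relax the condition $\mu-1<1/c$ for a finite ratio.

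## 5. Bounded Declines and the Value of Information

### 5.1. Value of Information

Theorems 1 and 2 show that observing past thresholds has no worst-case value when declines are unrestricted. With a finite $\nu$, an informed decision-maker has a new option, because the probe $u_{t-1}/\nu$ cannot fail. The next result shows when this option helps her.

**Proposition 1.** *For $1\le\nu<\infty$,*

$$
R^{\rm det}_{\rm full}=\min\{r_D,\ \mu\nu\},\qquad R^{\rm rand}_{\rm full}=\min\Big\{r_R,\ \frac{1+\ln(\mu\nu)+c\mu\nu}{1+c}\Big\}.
$$

*Consequently, $R^{\rm det}=r_D$ whenever $\nu\ge r_D/\mu$, and $R^{\rm rand}=r_R$ whenever $\nu\ge r_R$.*

In the symmetric case $\nu=\mu$ with $c=0$, these conditions read $\mu\ge\sqrt\mu+\sqrt{\mu-1}$ and $\mu\ge1+2\ln\mu$. The exact ratios of Theorems 1 and 2 therefore carry over to the symmetric model for $\mu\ge3.39$ and $\mu\ge3.52$, respectively.

### 5.2. Slow Drift

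When the threshold moves slowly in both directions, a failure that follows a success locates it accurately. The decision-maker can then probe along the lowest feasible path for a while, at no risk, before climbing again. Such V-shaped cycles are optimal to first order.

**Theorem 3.** *Let $c=0$ and $\nu=\mu$. Then*

$$
\frac{1+\sqrt{\mu^2-1}}{\mu}\ \le\ R^{\rm det}\ \le\ \min_{k\in\{1,2,\ldots\}}\max\Big\{\mu^2\Big(1+\frac1k\Big),\ \mu^{2k+3}\Big\}.
$$

*In particular, $R^{\rm det}=1+\sqrt{2\epsilon}+O(\epsilon)$ as $\epsilon=\ln\mu\to0$.*

In this regime information is valuable. By Proposition 1, an informed decision-maker attains $\mu^2=1+O(\epsilon)$, so almost all of the loss in Theorem 3 is due to the limited feedback.

## 6. Extension: Additive Changes

We now take $c=0$ and replace Assumption 1 by the additive restriction of Karp et al.: $u_t\ge\beta>0$ and $|u_t-u_{t-1}|\le\alpha$. Let $a=\alpha/\beta$.

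**Theorem 4 (Additive changes).** *For $a\ge6$,*

$$
a+2\ \le\ R^{\rm det}\ \le\ a+2+\frac{34}{a}.
$$

*For every $a>0$, $R^{\rm rand}$ lies between $1+\ln(1+a)$ and the root $r>1$ of $r-\ln r=1+\ln(1+a)$. Hence $R^{\rm rand}=(1+o(1))\ln a$ as $a\to\infty$.*

Neither of the earlier deterministic bounds, $a+1$ and $a+4$, is therefore tight for large $a$. Our policy restarts from the floor $\beta$ after each failure. It next tests a level just above the floor, and then climbs linearly.

## 7. Concluding Remarks

We have determined the optimal deterministic and randomized competitive ratios for probing a threshold of bounded growth, with or without a penalty for overshooting. In both cases a two-branch multiplicative rule is optimal, and one bit of feedback per period is as useful as the threshold itself.

Some variants remain open. In the symmetric model with small $\mu$, we have the deterministic ratio only to first order, and we have not determined the randomized ratio. In the additive model, our bounds meet only as $a\to\infty$. Finally, Theorem 2 concerns an oblivious adversary. An adversary who watches the probes learns the initial draw, and the optimal randomized ratio against him is a separate question.

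# Appendix

## A. Proofs

### A.1. Proof of Lemma 1

We argue by induction. First, $u_1\le\mu u_0\le\Lambda x_1$, and the last inequality is strict if $x_1>\lambda u_0$. After a success,

$$
u_{t+1}\le\mu u_t\le\mu\Lambda x_t=\Lambda x_{t+1},
$$

and strictness is inherited. After a failure, $u_{t+1}\le\mu u_t<\mu x_t=\Lambda x_{t+1}$.

Summing the increments of the probe gives

$$
(\mu-1)S-(1-\lambda)F=x_{T+1}-x_1\ge-x_1.
$$

This is the first inequality in (3). Substituting it into $\mathrm{ALG}=S-cF$ gives the second. $\square$

### A.2. Proof of Theorem 1

**Upper bound.** Let $\kappa>0$ and $\lambda\in(0,\kappa)$. We have $u_t\le\Lambda x_t$ at a success and $u_t<x_t$ at a failure. By Lemma 1,

$$
\mathrm{OPT}\le\Lambda S+F\le\frac{\mu-\lambda}{\lambda(1-\lambda)}\,S+\frac{x_1}{1-\lambda}\le\frac{\mu-\lambda}{\lambda(\kappa-\lambda)}\,\mathrm{ALG}+C,
$$

where $C$ does not depend on $T$ or on the sequence.

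Note that $\mu-\kappa=(1+c)(\mu-1)$. Put $\sigma=\sqrt\mu-\sqrt{\mu-\kappa}=r_D^{-1/2}$ and take $\lambda=\sigma\sqrt\mu$. Then

$$
\mu-\lambda=\sqrt\mu\,\sqrt{\mu-\kappa},\qquad\kappa-\lambda=\sigma\sqrt{\mu-\kappa}>0.
$$

The coefficient of $\mathrm{ALG}$ is therefore $\sigma^{-2}=r_D$.

**Lower bound.** We prove the bound for a general $\nu$, since Proposition 1 needs it. The first step turns a local gain for the adversary into an unbounded deficit.

**Lemma A.1.** *Fix a deterministic policy and a ratio $r$. Suppose there is an $\eta>0$ with the following property. For every $w\ge0$ and every history ending at a threshold $u>0$, some admissible finite continuation, ending at a threshold $u'>0$, has a deficit $D$ with*

$$
D+wu'\ge(w+\eta)u. \tag{5}
$$

*Then the policy is not $r$-competitive.*

*Proof.* Concatenate $M$ such continuations, using $w=(M-i)\eta$ for the $i$th. The inequalities telescope, so the total deficit is at least $M\eta u_0$. Since $M$ is arbitrary, (1) fails for every $C$. $\square$

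**Lemma A.2.** *For every $\nu\in[1,\infty]$, $R^{\rm det}_{\rm full}\ge\min\{r_D,\mu\nu\}$.*

*Proof.* Fix $0<r<\min\{r_D,\mu\nu\}$ and let

$$
\eta=\min\Big\{\mu-\frac r\nu,\ \frac{1-r/r_D}{1+r+rc}\Big\}\in(0,1).
$$

We verify (5) with a continuation of one period, measuring all quantities in units of the previous threshold. Given $w\ge0$, put

$$
p=\mu+(\mu-1)w,\qquad q=1+w,\qquad y=\frac{p-\eta}{r}.
$$

Then $\mu q-p=w$ and $p-(\mu-1)q=1$. Also, $y>0$ and $y\ge1/\nu$.

We first show that

$$
w-cp\le pq/r_D. \tag{6}
$$

If $\kappa\le0$, the left side equals $\kappa w-c\mu\le0$. If $\kappa>0$, then

$$
\begin{aligned}
w-cp&=\big(\mu q-(1+c)p\big)\big(p-(\mu-1)q\big)\\
&=\big(\mu+(1+c)(\mu-1)\big)pq-\mu(\mu-1)q^2-(1+c)p^2\\
&\le\Big(\sqrt\mu-\sqrt{(1+c)(\mu-1)}\Big)^2pq,
\end{aligned}
$$

by the inequality of arithmetic and geometric means. This proves (6).

Let $x$ be the policy's next probe. We need a threshold $v\in[1/\nu,\mu]$, with $v>0$, whose resulting payoff $g$ satisfies $qv-rg\ge w+\eta$.

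**Case 1: $x\le y$.** Take $v=\mu$. Since $g\le x\le y$, we get $qv-rg\ge\mu q-p+\eta=w+\eta$.

**Case 2: $x>y$.** Take $v=\min\{y,\mu\}$, so that the probe fails. If $v=\mu$, then $qv-rg\ge\mu q\ge w+\eta$. If $v=y$, then $qv-rg\ge(q+rc)y$. By (6) and $p,q\ge1$,

$$
\begin{aligned}
r\big[(q+rc)y-w-\eta\big]&=pq-r(w-cp)-\eta(q+r+rc)\\
&\ge q\big[1-r/r_D-\eta(1+r+rc)\big]\ \ge\ 0.
\end{aligned}
$$

Lemma A.1 now applies. $\square$

Taking $\nu=\infty$ in Lemma A.2 completes the proof of Theorem 1. $\square$

### A.3. Proof of Lemma 2

We have $\varphi'(\ell)=\ln(\mu/\ell)>0$ on $(0,\mu)$ and $\varphi(0+)=0$. If $\kappa>0$, then $\kappa\le1<\mu$, so $\varphi(\kappa)>\kappa$. The claim follows by continuity. $\square$

### A.4. Proof of Theorem 2

**Upper bound.** Let $\kappa>0$, $\lambda=\ell^*$ and $x_1=\lambda u_0\Lambda^U$. Fix an admissible sequence. Let $y_t$ be the largest point of $\mathcal G_t$ that does not exceed $u_t$, with $y_t=0$ if $u_t=0$.

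If $u_t>0$, then $\log_\Lambda(u_t/y_t)$ is the fractional part of $\log_\Lambda\big(u_t/(\lambda^tu_0)\big)-U$. It is therefore uniform on $[0,1)$. In either case,

$$
\mathbb E[y_t]=u_t\int_0^1\Lambda^{-s}\,ds=\frac{1-1/\Lambda}{\ln\Lambda}\,u_t. \tag{7}
$$

Since $\mu=\lambda\Lambda$, induction gives $x_t\in\mathcal G_t$. Since $U>0$, Lemma 1 gives $u_t<\Lambda x_t$. Hence $y_t=x_t$ at a success and $y_t\le x_t/\Lambda$ at a failure. Using (3) and the identity $(\mu-1)/\Lambda=\lambda-1/\Lambda$, we obtain

$$
\sum_{t=1}^Ty_t\le S+\frac F\Lambda\le\frac{(1-1/\Lambda)S+x_1/\Lambda}{1-\lambda}. \tag{8}
$$

Take expectations in (8), apply (7), and then apply the second inequality in (3). Because $x_1\le\mu u_0$, there are constants $C_1,C_2$, independent of $T$ and of the sequence, such that

$$
\mathrm{OPT}\le\frac{\ln\Lambda}{1-\lambda}\,\mathbb E[S]+C_1\le\frac{\ln\Lambda}{\kappa-\lambda}\,\mathbb E[\mathrm{ALG}]+C_2.
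$$

Finally, $\varphi(\lambda)=\kappa$ means that $\kappa-\lambda=\lambda\ln\Lambda$. The coefficient is therefore $1/\lambda=r_R$.

**Lower bound.** We again allow a general $\nu$.

**Lemma A.3.** *Suppose that $0<\ell<\mu$, $\ell\ge1/\nu$ and $\varphi(\ell)\ge\kappa$. Let $m=(c\mu+\varphi(\ell))/(1+c)$. Then $m\ge1$ and $R^{\rm rand}_{\rm full}\ge m/\ell$.*

*Proof.* Let $u_t=\xi_tu_{t-1}$, where the $\xi_t$ are independent, take values in $[\ell,\mu]$, and satisfy

$$
\mathbb P(\xi_t\ge x)=\frac{c+\ell/x}{1+c},\qquad\ell\le x\le\mu.
$$

Every realization is admissible. Integrating the tail gives

$$
\mathbb E[\xi_t]=\ell+\frac{c(\mu-\ell)+\ell\ln(\mu/\ell)}{1+c}=m.
$$

Since $\varphi(\ell)\ge\kappa=1+c-c\mu$, we have $m\ge1$. Hence $\mathbb E[\mathrm{OPT}]\ge Tu_0$.

Condition on $u_0,\ldots,u_{t-1}$ and on the policy's random choices. The probe $xu_{t-1}$ has expected payoff

$$
u_{t-1}\,x\,\big[(1+c)\,\mathbb P(\xi_t\ge x)-c\big].
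$$

This equals $\ell u_{t-1}$ for $x\in[\ell,\mu]$ and is smaller for every other $x$. Thus $\mathbb E[g_t]\le(\ell/m)\,\mathbb E[u_t]$. For $0<r<m/\ell$, it follows that

$$
\mathbb E[\mathrm{OPT}-r\,\mathrm{ALG}]\ge(1-r\ell/m)\,Tu_0\longrightarrow\infty.
$$

If (1) held for every fixed sequence, averaging over the $\xi_t$ would bound the left side by $C$, a contradiction. $\square$

Now let $\nu=\infty$. If $\kappa>0$, take $\ell=\ell^*$. Then $m=1$, and the bound is $r_R$. If $\kappa\le0$, every $\ell\in(0,\mu)$ qualifies, and letting $\ell\to0$ shows that the ratio is infinite. $\square$

### A.5. Proof of Proposition 1

The policies of Theorems 1 and 2 remain valid for finite $\nu$. The probe $u_{t-1}/\nu$ always succeeds and earns at least $u_t/(\mu\nu)$. Together with Lemma A.2, this proves the deterministic formula.

For the randomized formula, write

$$
h(\nu)=\frac{1+\ln(\mu\nu)+c\mu\nu}{1+c}.
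$$

This function is increasing. If $\kappa>0$, then $h(r_R)=r_R$ by (4). For $\nu\ge r_R$, Lemma A.3 with $\ell=\ell^*$ gives the lower bound $r_R$. For $\nu<r_R$, Lemma A.3 with $\ell=1/\nu$ gives the lower bound $h(\nu)$.

It remains to attain $h=h(\nu)$ with full information. In each period, probe $Xu_{t-1}$, where $X$ is drawn afresh. Give $X$ an atom of mass $(1+c\mu\nu)/((1+c)h)$ at $1/\nu$ and the density $1/((1+c)hx)$ on $(1/\nu,\mu]$. The total mass is one. For $v\in[1/\nu,\mu]$,

$$
\mathbb E[X\mathbf 1\{X\le v\}]=\frac{v+c\mu}{(1+c)h},\qquad\mathbb E[X]=\frac\mu h.
$$

If $u_t=vu_{t-1}$, the expected payoff is therefore

$$
u_{t-1}\big((1+c)\,\mathbb E[X\mathbf 1\{X\le v\}]-c\,\mathbb E[X]\big)=u_t/h.
$$

The last assertion of the proposition follows from $R^{\rm det}_{\rm full}\le R^{\rm det}\le r_D$ and $R^{\rm rand}_{\rm full}\le R^{\rm rand}\le r_R$. $\square$

### A.6. Proof of Theorem 3

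For integers $n\ge0$, write $H_n=\sum_{i=1}^n\mu^{-i}$ and $A_n=\sum_{i=1}^n\mu^i$. We use the identities

$$
(\mu-1)H_n=1-\mu^{-n},\qquad\mu^n=1+(1-1/\mu)A_n.
$$

**Upper bound.** Fix $k\ge1$. The policy runs in cycles, each of which ends at its first failure. A cycle starts with a number $z$ such that the preceding threshold lies in $[z\mu^{-2},z]$. Initially, $z=u_0$. The $j$th probe of the cycle is

$$
x_j=z\mu^{|j-k|-k-2}.
$$

Let $v_j$ be the corresponding threshold. For $j\le k$, we have $v_j\ge z\mu^{-j-2}=x_j$, so the first failure occurs at some $n\ge k+1$. The previous probe $x_n/\mu$ succeeded, which gives $x_n\mu^{-2}\le v_n<x_n$. The next cycle can therefore start with $z=x_n$.

Put $m=n-k-1$. The payoff of the cycle is $z\big(\mu^{-2}H_k+\mu^{-k-2}A_m\big)$. For $j\le m$ we use $v_j\le z\mu^j$, and for $j>m$ we use $v_j\le x_n\mu^{n-j}=z\mu^{2m-j}$. This gives

$$
\sum_{j=1}^nv_j\le z\big(A_m+\mu^mH_{k+1}\big)\le z\big(H_{k+1}+\mu^{k+1}A_m\big),
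$$

where the last step uses $(1-1/\mu)H_{k+1}\le1-\mu^{-k-1}\le\mu^{k+1}-1$.

Since $H_{k+1}/H_k\le1+1/k$, a completed cycle has ratio at most $\max\{\mu^2(1+1/k),\mu^{2k+3}\}$. In an unfinished cycle, every probe succeeds and $v_j\le z\mu^j\le\mu^{2k+2}x_j$. This proves the upper bound.

**Lower bound.** Fix $r=1+s$ with $1<r<(1+\sqrt{\mu^2-1})/\mu$. The upper restriction on $r$ is equivalent to

$$
\gamma:=1-\mu s-\frac{\mu^2s^2}{2(\mu-1)}>0.
$$

We verify the hypothesis of Lemma A.1 with $\eta=\gamma/\big(\mu(1+s/2)\big)<1$. Normalize the current threshold to $1$. Given $w\ge0$, put $W=(\mu-1)w$, and let $k$ be the least nonnegative integer such that

$$
2(\mu^k-1)>s-W/\mu. \tag{9}
$$

We first claim that

$$
P:=r\mu^{-k}-(s+W)H_k\ge\eta. \tag{10}
$$

If $k=0$, then $P=r>\eta$. If $k\ge1$, the minimality of $k$ gives $W\le\mu s$ and $\mu^k-1\le\mu-1+(\mu s-W)/2$. Hence

$$
(s+W)(\mu^k-1)\le(\mu-1)(s+W)+\tfrac12(\mu s+W)(\mu s-W)\le(\mu-1)(1+\mu)s+\tfrac12\mu^2s^2.
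$$

It follows that

$$
P=\mu^{-k}\Big[r-\frac{(s+W)(\mu^k-1)}{\mu-1}\Big]\ge\mu^{-k}\gamma.
$$

Minimality also gives $\mu^k\le\mu(1+s/2)$, which proves (10).

Now simulate the policy, declaring its $j$th probe a success exactly when it is at most

$$
\tau_j=\mu^{|j-k|-k}=\max\{\mu^{-j},\mu^{j-2k}\}.
$$

Stop at the first failure, or after $N$ successes, where $N$ is chosen in Case 3. In each case we exhibit admissible thresholds $v_1,\ldots,v_n$ that produce this feedback. We then show that $\Pi:=D+wv_n-w$ is at least $\eta$, where $D$ is the deficit of these periods.

**Case 1: the first failure is at $n\le k$.** Take $v_j=\tau_j=\mu^{-j}$. The payoff is at most $H_{n-1}$, so

$$
\Pi\ge H_n-rH_{n-1}+w(\mu^{-n}-1)=r\mu^{-n}-(s+W)H_n\ge P.
$$

**Case 2: the first failure is at $n=k+m$ with $m\ge1$.** Take $v_j=\min\{\mu^j,\mu^{2m-j}\}$. Then $v_j\ge\tau_j$ for $j<n$, and $v_n=\tau_n=\mu^{m-k}$, so the feedback is correct. The thresholds sum to $A_m+\mu^mH_k$. The payoff is at most $H_k+\mu^{-k}A_m-\mu^{m-k}$. Therefore

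$$
\begin{aligned}
\Pi&\ge A_m+\mu^mH_k-r\big(H_k+\mu^{-k}A_m\big)+(r+w)\mu^{m-k}-w\\
&=P+\mu^{-k-1}\big[(\mu+1)\mu^k-(2+s-W)\big]A_m,
\end{aligned}
$$

where we substituted $\mu^m=1+(1-1/\mu)A_m$. The bracket is positive by (9), so $\Pi\ge P$.

**Case 3: the first $N$ probes succeed.** Take $v_j=\mu^j\ge\tau_j$. The payoff is at most $k+\mu^{-2k}A_N$, so

$$
\Pi\ge\big(1+W/\mu-r\mu^{-2k}\big)A_N-rk.
$$

By (9),

$$
\mu^{2k}(1+W/\mu)\ge1+2(\mu^k-1)+W/\mu>r.
$$

The coefficient of $A_N$ is thus positive, and we choose $N$, depending on $w$, so that $\Pi\ge\eta$.

Lemma A.1 now gives the lower bound. Finally, take $k=\lceil(2\epsilon)^{-1/2}\rceil$ in the upper bound. Both bounds then equal $1+\sqrt{2\epsilon}+O(\epsilon)$. $\square$

### A.7. Proof of Theorem 4

Rescale so that $\beta=1$ and $\alpha=a$.

**Deterministic upper bound.** Let $\delta=17/a$ and $r=a+2+2\delta$. In each cycle, the policy probes

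$$
b_1=1,\qquad b_2=1+\delta,\qquad b_j=2j-2\quad(j\ge3),
$$

and it starts a new cycle after a failure. The first probe always succeeds. A cycle that ends at its $k$th probe earns $1$ if $k=2$, and $(k-1)(k-2)+\delta$ if $k\ge3$.

Let $z$ be the failed probe of the previous cycle, with $z=u_0$ in the first cycle. The thresholds of the current cycle satisfy $v_j\le z+ja$. If the cycle ends at its $k$th probe, they also satisfy $v_j\le b_k+(k-j)a$. Put $\Phi(z)=\max\{z-b_2,0\}$. We claim that the deficit $D$ of a completed cycle satisfies

$$
D\le\Phi(z)-\Phi(b_k)-2\big(\max\{k-4,0\}\big)^2. \tag{11}
$$

**Case 1: $k=2$.** The thresholds sum to at most $2b_2+a=r$. Hence $D\le0$, while $\Phi(b_2)=0$.

**Case 2: $k=3$.** The thresholds sum to at most

$$
(z+a)+(4+a)+4\le\Phi(z)+2a+9+\delta.
$$

Also, $\Phi(b_3)\le3$ and $r(2+\delta)\ge2a+21+2\delta$. These three bounds give (11).

**Case 3: $k\ge4$.** The thresholds sum to at most $k(k-1)(2+a/2)$, and $\Phi(b_k)\le2k-3$. The payoff multiplied by $r$ is at least $(a+2)(k-1)(k-2)+17$. Since $a\ge4$,

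$$
\begin{aligned}
-D-\Phi(b_k)&\ge(k-1)\Big[\frac{a(k-4)}2-4\Big]+20-2k\\
&\ge(k-1)(2k-12)+20-2k=2(k-4)^2.
\end{aligned}
$$

This proves (11).

A final, unfinished cycle with $m$ successes earns at least $m(m-1)$. Its deficit is therefore at most

$$
mz+\frac{am(m+1)}2-(a+2)m(m-1)\le\frac{(z+3a/2+2)^2}{2a+8}\le\frac{(z+3a/2+2)^2}{16}, \tag{12}
$$

where the first inequality maximizes over $m$.

Sum (11) over the completed cycles and add (12). If the last completed cycle has length $k\ge4$, then $z=2k-2$ in (12), and the total deficit is at most

$$
\Phi(u_0)+\frac{(2k+3a/2)^2}{16}-2(k-4)^2.
$$

This is bounded above in $k$. Otherwise $z\le\max\{u_0,b_2,4\}$ in (12), and the total is again bounded. The policy is thus $r$-competitive.

**Deterministic lower bound.** The adversary first lowers the threshold to $1$, which changes both totals by bounded amounts. He then simulates the policy in cycles, each ending at its first failure. A probe is declared a success if it is at most $1$, or if it is the third probe of its cycle and is at most $3/2$. All other probes fail.

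For a cycle of length $k\ne3$, take $v_j=1+a\min\{j,k-j\}$. For a cycle of length $3$, take $(v_1,v_2,v_3)=(1+a,\ 3/2+a,\ 3/2)$. These thresholds produce the declared feedback. They are admissible across cycles, because each cycle ends at $1$ or $3/2$ and begins at $1$ or $1+a$. The totals for a cycle are as follows.

| Length $k$ | Sum of thresholds | Payoff at most |
|---|---|---|
| $1$ | $1$ | $0$ |
| $2$ | $a+2$ | $1$ |
| $3$ | $2a+4$ | $2$ |
| $k\ge4$ | $k+a\lfloor k^2/4\rfloor$ | $k-1/2$ |

In every row, the sum of the thresholds is at least $a+2$ times the payoff. For the last row, this amounts to

$$
a\big(\lfloor k^2/4\rfloor-k+1/2\big)\ge k-1.
$$

The factor in parentheses equals $1/2$ for $k=4$ and is at least $(k+1)/4$ for $k\ge5$. The inequality therefore holds for $a\ge6$.

Every threshold is at least $1$. If infinitely many cycles are completed, the deficit is thus unbounded for each $r<a+2$. If some cycle never ends, take $v_j=1+ja$ in that cycle. Its first $n$ probes earn at most $n+1/2$, while its thresholds sum to more than $an^2/2$, so the deficit is again unbounded.

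**Randomized bounds.** Every admissible sequence satisfies $u_t\le(1+a)u_{t-1}$, so Theorem 2 with $\mu=1+a$ gives the upper bound.

The lower bound is the fixed-range bound of Karp et al. (2000). After lowering the threshold to $1$, draw independent thresholds in $[1,1+a]$ with $\mathbb P(u_t\ge x)=1/x$. Every probe earns at most $1$ in expectation, while $\mathbb E[u_t]=1+\ln(1+a)$. The averaging argument of Lemma A.3 completes the proof. $\square$
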